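\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\uo}{\underline\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Liouville theorems, universal estimates\\ and the critical exponent $1+4/n$\\ for cooperative parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
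\maketitle

\begin{abstract}
We study nonnegative solutions of systems $u_t-\Delta u=F(u)$ with any number of components, where $F$ is cooperative, homogeneous of degree $p>1$ and has no nontrivial zeros. No gradient structure, symmetry or coercivity is assumed. We prove that the Liouville theorem in $\R^n\times\R$ holds for all such systems if and only if
$$p\le 1+4/n.$$
In this range it follows from an inequality of Li--Yau type. It yields universal estimates, optimal blow-up rates and, for Lotka--Volterra systems with arbitrarily many species in dimensions $n\le4$, time-periodic solutions. For every $p>1+4/n$ we construct a system of this class with a positive bounded entire solution. The critical exponent of the class thus lies strictly between the Fujita and the Sobolev exponents.
\end{abstract}

\section{Introduction}\label{intro}

This paper is concerned with the system
\begin{equation}\label{sys}
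u_t-\Delta u=F(u),\qquad u=(u_1,\dots,u_m),
\end{equation}
where $m\ge1$ and $F$ maps the cone $\CC:=[0,\infty)^m$ into $\R^m$. Our hypotheses are
\begin{align}
&F\in C^{1,\gamma}_{loc}(\CC)\ \text{ for some }\gamma>0,\qquad \partial_jF_i\ge0\ \text{ for }i\ne j,\label{F1}\\
&F(\lambda u)=\lambda^pF(u)\ \text{ for }\lambda>0,\ \text{ where }p>1,\label{F2}\\
&F(u)\ne0\ \text{ for }u\in\CC\setminus\{0\}.\label{F3}
\end{align}
Solutions are always nonnegative and classical. They are called entire if they are defined in $\R^n\times\R$. We write $\HH:=\partial_t-\Delta$ and $|u|_1:=\sum_j|u_j|$. A basic example, with $p=2$, is the principal part of the cooperative Lotka--Volterra system
\begin{equation}\label{lv}
\HH u_i=u_i\Bigl(a_i+\sum_{j=1}^m b_{ij}u_j\Bigr),\qquad b_{ij}\ge0\ \text{ for }i\neq j .
\end{equation}
Here \eqref{F3} holds if no principal minor of $B=(b_{ij})$ vanishes.

We say that \eqref{sys} has the Liouville property if zero is its only entire solution. Condition \eqref{F3} is clearly necessary. By the doubling and scaling arguments of \cite{PQS1,PQS2}, the Liouville property is equivalent to the validity of the estimate
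\begin{equation}\label{est1}
|u(x,t)|^{p-1}\le C\bigl(t^{-1}+(T-t)^{-1}\bigr)
\end{equation}
for all solutions in $\R^n\times(0,T)$, with $C$ independent of $u$ and $T$. Estimates of this kind give the blow-up rate, the boundedness of threshold solutions and the existence of periodic solutions, see \cite{Q16,QS}.

The scalar equation $\HH u=u^p$ has the Liouville property exactly for $p<p_S:=(n+2)/(n-2)_+$, see \cite{Q21} and the earlier work \cite{BV}. For systems with gradient structure we refer to \cite{PS,Q22,QS24}. Quittner \cite{Q16} treated \eqref{lv} with two species in the optimal range $n\le5$, by showing that the components of an entire solution are proportional; see also \cite{QS24}. Without a variational structure or a reduction to one equation, the available tools are perturbation arguments and Fujita-type theorems. The latter need a coercivity condition and, for homogeneous $F$, the restriction $p\le1+2/n$; cf.\ the discussion in \cite{QS24}. In the elliptic case cooperativity can replace the variational structure, since the method of moving spheres reaches the exponent $p_S$ \cite{RZ}. That method does not carry over to \eqref{sys}, as is pointed out in \cite{PS}.

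It is therefore natural to ask how far cooperativity alone leads in the parabolic case. We show that it leads exactly to the exponent $1+4/n$, and that this exponent is included.

The nonexistence proof uses the method of Li and Yau \cite{LY}. This method was applied to scalar semilinear equations in \cite{Li,CCM,Lu} and to linear cooperative systems in \cite{KZ}. We apply it to the minimum of the Li--Yau expressions of all components. At $p=1+4/n$ the pointwise computation has no room to spare, and an additional integral argument is needed.

In the existence proof we choose the solution first and the nonlinearity afterwards. This general strategy is familiar from other counterexamples, see \cite{Sm,PSch}. We also use McShane's extension formula \cite{McS} and the two-point computation of Ishii and Lions \cite{IL}. The latter is run backwards, in order to produce functions which touch a given modulus of continuity.

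\section{Main results}\label{results}

Set $\R^n_+:=\{x\in\R^n:x_1>0\}$.

\begin{theorem}\label{thm-liouv}
Assume \eqref{F1}--\eqref{F3} and $p\le1+4/n$. Then \eqref{sys} has the Liouville property. Zero is also the only solution in $\R^n_+\times\R$ with homogeneous Neumann boundary conditions, and the only bounded one with homogeneous Dirichlet boundary conditions.
\end{theorem}

\begin{theorem}\label{thm-ex}
Let $n\ge1$ and $p>1+4/n$. Then there exist $m$ and $F$ satisfying \eqref{F1}--\eqref{F3} such that \eqref{sys} has an entire solution with
$$c\le(1+|x|^2+|t|)^{1/(p-1)}u_i(x,t)\le C,\qquad i=1,\dots,m,$$
for some $c,C>0$. In particular, \eqref{est1} fails. One can take $F_i(u)=A_i(u)^p-u_i^p$, where $A_i$ is homogeneous of degree one, smooth and positive on $\CC\setminus\{0\}$, and $\partial_jA_i>0$ for all $j$. Every nontrivial solution of $u'=F(u)$ blows up in finite time.
\end{theorem}

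Thus the largest admissible dimension is $4$ for $p=2$ and $2$ for $p=3$, while it is $5$ and $3$, respectively, for the two-component systems of \cite{Q16}. For $p>5$ the Liouville property can fail even if $n=1$.

Theorem~\ref{thm-liouv} rests on the following estimate, which needs neither \eqref{F3} nor exact scaling invariance. Assume that there are $\alpha_1,\dots,\alpha_m\ge n/2$ such that
\begin{equation}\label{S}
F_i(\lambda^{\alpha_1}u_1,\dots,\lambda^{\alpha_m}u_m)\le\lambda^{\alpha_i+2}F_i(u)\qquad\text{for all }i,\ u\in\CC,\ \lambda\ge1 .
\end{equation}
If \eqref{F2} holds with $p\le1+4/n$, then \eqref{S} holds with $\alpha_i=2/(p-1)$.

\begin{theorem}\label{thm-LY}
Assume \eqref{F1} and \eqref{S}. Let $u$ be a bounded solution of \eqref{sys} in $\R^n\times(-\infty,T)$. Then each component either vanishes identically, or is positive and satisfies
\begin{equation}\label{LY}
\partial_tu_i\ge\frac n{4\alpha_i}\,\frac{|\nabla u_i|^2}{u_i}.
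\end{equation}
If $T=\infty$ and \eqref{F3} holds, then $u\equiv0$.
\end{theorem}

For the applications, let $\mathcal F$ be a set of maps satisfying \eqref{F1}--\eqref{F3} with the same $m$ and $p$, which is compact with respect to locally uniform convergence. Let $M_0>0$ and let $\omega_0$ be a modulus of continuity. Consider the system
\begin{equation}\label{sys2}
\HH u=F^{x,t}(u)+g(x,t,u)\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $F^{x,t}\in\mathcal F$ and
$$|F^{x,t}(u)-F^{y,s}(u)|\le\omega_0(|x-y|+|t-s|)|u|^p,\qquad|g(x,t,u)|\le M_0(1+|u|).$$

\begin{theorem}\label{thm-ub}
Let $p\le1+4/n$, let $\Omega\subset\R^n$ be open and $T\in(0,\infty]$. There is $C=C(n,\mathcal F,M_0,\omega_0)$ such that all solutions of \eqref{sys2} satisfy
\begin{equation}\label{est2}
|u(x,t)|^{p-1}\le C\bigl(C_1+t^{-1}+(T-t)^{-1}+C_2\dist^{-2}(x,\partial\Omega)\bigr)
\end{equation}
with $C_1=C_2=1$. For system \eqref{sys} one can take $C_1=0$. If $\Omega$ is uniformly $C^2$ and $u$ satisfies homogeneous Dirichlet or Neumann boundary conditions, then \eqref{est2} holds with $C_1=1$, $C_2=0$ and $C$ depending also on $\Omega$.
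\end{theorem}

Under the boundary conditions above, blow-up therefore occurs at most at the rate $(T-t)^{-1/(p-1)}$, and global solutions obey a common bound for $t\ge1$.

Finally, let $\Omega$ be a bounded $C^3$ domain and let $\Lambda_1$ be its first Dirichlet eigenvalue.

\begin{theorem}\label{thm-per}
Let $n\le4$. Let $a_i,b_{ij}$ be H\"older continuous in $\overline\Omega\times\R$ and $T$-periodic in $t$. Assume that, at each point, $a_i<\Lambda_1$, $b_{ij}\ge0$ for $i\ne j$, no principal minor of $B$ vanishes and $B$ has a positive eigenvalue. Then the Dirichlet problem for \eqref{lv} has a nontrivial $T$-periodic solution.
\end{theorem}

For two species with $b_{11},b_{22}<0$, the assumptions on $B$ reduce to the condition $b_{12}b_{21}>b_{11}b_{22}$ of \cite{Q16}.

\begin{remark}\rm
(i) Theorem~\ref{thm-LY} also covers systems whose components scale differently. For instance, the system $\HH u=v^p$, $\HH v=u^q$ with $p,q\ge1$, $pq>1$ has no nontrivial bounded entire solution if $4(\min(p,q)+1)\ge n(pq-1)$.

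(ii) Theorem~\ref{thm-ex} concerns the whole class \eqref{F1}--\eqref{F3}. We do not estimate $m$, and we do not claim that $F$ can be a polynomial. In particular, our results do not decide the case $n=5$, $m\ge3$ of \eqref{lv}.
\end{remark}

\section{Liouville theorems}\label{sec-lt}

In this section we assume \eqref{F1} and \eqref{S}. Then $F(0)\ge0$, hence $F_i(u)\ge0$ whenever $u_i=0$. For any bounded solution there is therefore $K>0$ such that
\begin{equation}\label{K}
\partial_iF_i(u)\ge-K,\qquad F_i(u)\ge-Ku_i\qquad\text{for all }i.
\end{equation}
By Schauder estimates, $u_t$ and $\nabla u$ are of class $C^{2,1}$.

\begin{lemma}\label{lem-face}
Let $u$ be a bounded solution in $X\times(-\infty,T)$, where either $X=\R^n$, or $X=\R^n_+$ and $u=0$ on $\partial X$. Let $I$ be the set of those $i$ for which $u_i$ has an interior zero. Then, for $i\in I$, we have $u_i\equiv0$ and $F_i=0$ on the face $\CC_I:=\{v\in\CC:v_j=0\text{ for }j\in I\}$.
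\end{lemma}

\begin{proof}
By \eqref{K} and the strong maximum principle, there is $t_0$ such that $u_i=0$ for $t\le t_0$ and $i\in I$. Hence $F_i(\xi)=0$ for $i\in I$, where $\xi:=u(x,t_0)$ and $x\in X$. Any $v\in\CC_I$ satisfies $v_j\le\lambda^{\alpha_j}\xi_j$ for large $\lambda$, so that $0\le F_i(v)\le\lambda^{\alpha_i+2}F_i(\xi)=0$. Consequently $z:=\sum_{i\in I}u_i$ satisfies $\HH z\le Cz$, and $z\equiv0$.
\end{proof}

The remaining components solve a system which inherits all our hypotheses, including \eqref{F3} if it is assumed. We may thus consider positive solutions only. Given $\eps\in(0,1/2]$, set
$$a:=(1-\eps)\frac n4,\qquad w_j:=\frac1{\alpha_j}\log u_j,\qquad P_j:=\partial_tw_j-a|\nabla w_j|^2 .$$
Fix $i$ and write $U,\alpha,w,P$ for $u_i,\alpha_i,w_i,P_i$. Set also
$$J:=|\nabla w|^2,\qquad g:=\frac{F_i(u)}{\alpha U},\qquad\LL:=\HH-2\alpha\nabla w\cdot\nabla .$$
Then $w_t=\Delta w+\alpha J+g$. Regard $g$ as a function of $(w_1,\dots,w_m)$ and let $c_j:=\partial g/\partial w_j$. By \eqref{F1} and by \eqref{S}, differentiated at $\lambda=1$,
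$$c_j\ge0\ \ (j\ne i),\qquad c_i=\partial_iF_i-\alpha g,\qquad\sum_jc_j\le2g .$$
Differentiating the equation for $w$ we obtain
$$\LL P=2a|D^2w|^2+\sum_jc_j\bigl(P_j+a|\nabla w_j-\nabla w|^2-aJ\bigr).$$
Consider a point at which $\min_jP_j\ge-\mu$, where $\mu>0$. There
$$\LL P\ge\frac{2a}n(\Delta w)^2-2g(\mu+aJ)+c_i(P+\mu).$$
Put
$$\mu':=\frac\mu{1-\eps},\qquad Q:=P+\mu',\qquad\ell:=\mu'+\frac n4J,\qquad b:=\alpha-a-\frac n4\ge\frac{\eps n}4 .$$
Since $\mu+aJ=(1-\eps)\ell$ and $g=Q-\ell-bJ-\Delta w$, the last inequality reads
\begin{equation}\label{key}
\LL P\ge(1-\eps)(E-2\ell Q)+c_i(P+\mu),\qquad E:=\tfrac12(\Delta w+2\ell)^2+2b\ell J .
\end{equation}

The next lemma is a quantitative strong maximum principle for \eqref{key}. Fix $\varrho\ge2$ such that the first Dirichlet eigenvalue of $B_\varrho$ is at most $1/4$, and set $\mathcal Q:=\overline{B_{2\varrho}}\times[-1,0]$.

\begin{lemma}\label{lem-end}
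There is $\eps_0=\eps_0(n,\alpha,K)>0$ with the following property. If $\eps\le\eps_0$, if $u$ is a positive solution satisfying \eqref{K} and $\min_jP_j\ge-1-\eps$ in $\mathcal Q$, and if $J(0,0)\le16$, then $P(0,0)>-1$.
\end{lemma}

\begin{proof}
Suppose that $P(0,0)\le-1$, and take $\mu:=1+\eps$, so that $\mu'\in[1,3]$ and $Q(0,0)\le4\eps$. The constants $c,C>0$ below depend only on $n,\alpha,K$. If $z\ge0$ and $\HH z+(K+1)z\ge f\ge0$ in $\mathcal Q$, then comparison with the Dirichlet heat kernel gives, for $0<r\le1$,
\begin{equation}\label{green}
z(0,0)\ge\frac c{r^n}\int_{B_r}z(y,-r^2)\,dy,\qquad z(0,0)\ge c(r)\iint_{D_r}(z+f),
\end{equation}
where $D_r:=B_\varrho\times(-r^2,-r^2/4)$.

Set $W:=UQ>0$ and
$$v:=U_t+(\alpha+2)\mu U=\alpha U(P+\mu+aJ)+2\mu U .$$
Then $W+|U_t|+|\nabla U|\le Cv$. Since $\partial_tu_j+\alpha_j\mu u_j\ge0$ for all $j$, assumptions \eqref{F1} and \eqref{S} yield
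$$\HH v\ge\sum_j\partial_jF_i\,(\partial_tu_j+\alpha_j\mu u_j)\ge-Kv .$$
Next, $\HH W=U(\LL P+\alpha gQ)$, so \eqref{key} and \eqref{K} imply
$$\HH W\ge\tfrac12UE-(K+2\ell)W .$$
From now on we use only these inequalities and $\HH U\ge-KU$. They are homogeneous in $U$, so we may divide $U,v,W$ by $U(0,0)$ and assume $U(0,0)=1$. Then $v(0,0)\le C$.

By \eqref{green}, the function $r\mapsto\int_{B_1}U(ry,-r^2)\,dy$ has a bounded derivative. Its value at $r=0$ is $|B_1|$. Hence there is a small $r_0=r_0(n,\alpha,K)$ such that, with $D:=D_{r_0}$,
\begin{equation}\label{mass}
\int_{-r_0^2}^{-r_0^2/4}\!\int_{B_1}U\ge c,\qquad\iint_DW\le C,\qquad U\le C\ \text{ in }D .
\end{equation}
The last bound follows by integrating $w_t\ge aJ-\mu$ along segments ending at $(0,0)$.

Let $Z:=W^{1/16}U^{1/4}$. Using $|A+B|^2\le2|A|^2+2|B|^2$ for the gradient terms, we get
$$\frac{\HH Z}Z\ge\frac{\HH W}{16W}+\frac{\HH U}{4U}+\frac{\alpha^2}8J .$$
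The last term absorbs the term $nJ/32$ contained in $2\ell/16$. Moreover,
$$\frac{\Delta U}{\alpha U}+2\mu'=(\Delta w+2\ell)+\Bigl(\alpha-\frac n2\Bigr)J,\qquad0\le\alpha-\frac n2\le b,$$
so that $U^2E\ge c(\Delta U+2\alpha\mu'U)^2$. Altogether,
$$\HH Z+(K+1)Z\ge c\,\frac Z{UW}\,(\Delta U+2\alpha\mu'U)^2 .$$
By \eqref{green}, \eqref{mass} and the Cauchy--Schwarz inequality,
$$\iint_D|\Delta U+2\alpha\mu'U|\le CZ(0,0)^{1/2}\Bigl(\iint_DU^{3/4}W^{15/16}\Bigr)^{1/2}\le C\eps^{1/32}.$$
Let $\varphi$ be the square of the first eigenfunction of $B_\varrho$. Then $\Delta\varphi\ge-\varphi/2$, and $\varphi$ and $\nabla\varphi$ vanish on $\partial B_\varrho$. Since $2\alpha\mu'\ge1$,
$$c\le\frac12\iint_D\varphi U\le\iint_D\varphi\,(\Delta U+2\alpha\mu'U)\le C\eps^{1/32},$$
which is impossible for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LY}]
By Lemma~\ref{lem-face} we may assume that $u$ is positive. Suppose that \eqref{LY} fails at some point, say $(0,0)$. Then there is $\mu_0>0$ such that $\min_jP_j(0,0)\le-\mu_0$ for all small $\eps$. Fix such an $\eps$ with $\eps\le\min_j\eps_0(n,\alpha_j,K/\mu_0)$.

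For large $R$ put $\eta:=1-(|x|^2-t)/R^2$. Let $\lambda\ge\mu_0$ be the maximum of $-\eta^2P_j$ over all $j$ and over the compact set $\{t\le0,\ \eta\ge0\}$. Let it be attained for $j=i$ at $z_*$, and set $\mu:=\lambda/\eta^2$. Then $P_j\ge-\mu$ for all $j$, with equality for $j=i$ at $z_*$. Since $\eta^{-2}\le\mu/\mu_0$, we have at $z_*$
$$\LL P\le-\LL\mu\le CR^{-1}(\mu^2+\mu^{3/2}J^{1/2})\le CR^{-1}\ell^2,$$
with $C$ independent of $R$. On the other hand, $Q=\eps\mu'$ at $z_*$, and \eqref{key} gives
$$\LL P\ge2\eps(1-\eps)\,\ell\,(nJ/4-\mu').$$
If $nJ/4\ge2\mu'$, the right-hand side is at least $\eps\ell^2/3$. For large $R$ we conclude that $J(z_*)\le16\mu_*$, where $\mu_*:=\mu(z_*)\ge\mu_0$.

Consider $u(z_*+(\mu_*^{-1/2}x,\mu_*^{-1}t))$ for $(x,t)\in\mathcal Q$. This function solves \eqref{sys} with $F/\mu_*$ in place of $F$, so \eqref{K} holds with the constant $K/\mu_0$. As $\mu_*^{-1/2}\le\eta(z_*)\mu_0^{-1/2}$, we have $\eta=\eta(z_*)(1+O(1/R))$ on the corresponding cylinder. Hence $P_j\ge-(1+\eps)\mu_*$ there for large $R$, while $P(z_*)=-\mu_*$. This contradicts Lemma~\ref{lem-end} and proves \eqref{LY}.

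Now let $T=\infty$. By \eqref{LY}, $u$ is nondecreasing in $t$ and
$$u_i(x,t)\le u_i(y,s)\exp\frac{\alpha_i|x-y|^2}{n(s-t)},\qquad t<s.$$
Therefore $u(\cdot,t)$ increases to a constant $\xi$ as $t\to\infty$, and $F(\xi)=0$. Under \eqref{F3} this forces $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-liouv}]
For bounded entire solutions the assertion is contained in Theorem~\ref{thm-LY}. The Neumann problem reduces to the whole space by even reflection.

For the Dirichlet problem we use \cite[Theorem~2.3]{PS}, which gives the following. If $F\in C^1$ is cooperative, $F(0)=0$, $DF(0)=0$, and all components of every nontrivial bounded solution of the Dirichlet problem in $\R^n_+\times\R$ are positive, then every such solution is increasing in $x_1$. As in \cite{PS} we argue by induction on $m$. Lemma~\ref{lem-face} and the induction hypothesis give the required positivity. The limit as $x_1\to\infty$ is then a bounded entire solution, hence zero, and so $u\equiv0$.

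The proof of Theorem~\ref{thm-ub} below uses only these statements on bounded solutions. It gives \eqref{est1}, which excludes unbounded entire solutions as well.
\end{proof}

\section{Universal estimates}\label{sec-ue}

\begin{proof}[Proof of Theorem~\ref{thm-ub}]
The argument is that of \cite[Theorems 3.1 and 4.1]{PQS2}. If \eqref{est2} fails, there are solutions $u^k$ of admissible problems in $\Omega_k\times(0,T_k)$ and points at which
$$M_k:=|u^k|^{(p-1)/2}>2k(C_1+d_k^{-1}).$$
Here $d_k$ is the distance, in the metric $|x-y|+|t-s|^{1/2}$, to the boundary of $\Omega_k\times(0,T_k)$. If boundary conditions are imposed, then $\Omega_k=\Omega$ and $d_k$ is the distance to $\overline\Omega\times\{0,T_k\}$.

The doubling lemma \cite[Lemma~5.1]{PQS1} provides points $(x_k,t_k)$ such that $\lambda_k:=1/M_k(x_k,t_k)$ satisfies $2kC_1\lambda_k\le1$ and $2k\lambda_k<d_k(x_k,t_k)$, and such that $M_k\le2/\lambda_k$ within distance $k\lambda_k$ of $(x_k,t_k)$. The functions
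$$\lambda_k^{2/(p-1)}u^k(x_k+\lambda_ky,t_k+\lambda_k^2s)$$
are thus uniformly bounded on expanding sets and have norm one at the origin. If $C_1=1$, then $\lambda_k\to0$, so the rescaled terms $g$ tend to zero and, along a subsequence, the rescaled principal parts tend to a single $F\in\mathcal F$. If $C_1=0$, the rescaled system is \eqref{sys} itself.

By interior and boundary $L^q$ estimates, a subsequence converges to a nontrivial bounded solution of \eqref{sys}. The limit is either entire, or it is defined in a half-space and satisfies the boundary condition. Both cases have been excluded above.
\end{proof}

\section{Periodic solutions}\label{sec-ps}

\begin{proof}[Proof of Theorem~\ref{thm-per}]
We use the setting of \cite[Section~5]{Q16}. For a continuous $T$-periodic function $f$, let $w$ be the $T$-periodic solution of $\HH w=f$ with zero boundary values. The map $\mathcal K:f\mapsto w^+$, applied componentwise, is compact in the supremum norm. If $f_i(x,t,u)\ge0$ whenever $u\in\CC$ and $u_i=0$, then by the maximum principle the fixed points of $u\mapsto\mathcal Kf(\cdot,\cdot,u)$ are the periodic solutions of $\HH u=f$. Let $f$ be the right-hand side of \eqref{lv}, and let $\varphi_1>0$ be the first eigenfunction of $\Omega$.

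A small periodic solution of $\HH u=sf$, $s\in[0,1]$, satisfies $\HH u_i\le qu_i$ with a constant $q<\Lambda_1$. Testing with $\varphi_1$ gives $u=0$. The Leray--Schauder degree on small balls is therefore $1$.

Next consider $f_i^s:=f_i+s\Lambda(1+|u|_1^2)$, $s\in[0,1]$. The principal parts $u_i(Bu)_i+s\Lambda|u|_1^2$ are cooperative and form a compact set. They satisfy \eqref{F3}: for $s>0$ a nontrivial zero $\xi$ would have $\xi_i>0>(B\xi)_i$ for all $i$, and then all eigenvalues of $B$ would have negative real parts. By Theorem~\ref{thm-ub}, the periodic solutions are bounded uniformly in $s$. For large $\Lambda$ we have $\sum_if_i^1\ge\Lambda_1|u|_1+1$, and testing with $\varphi_1$ shows that there is no periodic solution for $s=1$. The degree on large balls is therefore $0$, and a nontrivial fixed point exists.
\end{proof}

\section{Entire solutions}\label{sec-es}

From now on $p>1+4/n$ and $\kappa:=(p-1)/4$, so that $n\kappa>1$. The symbols $\nabla$, $\Delta$, $D^2$ refer to the space variables, and $d$ is the full differential. We set
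$$G(V):=e^{-pV}\HH e^V=e^{-4\kappa V}(V_t-\Delta V-|\nabla V|^2),\qquad\delta_hV(z):=V(z)-V(z+h).$$

The construction is guided by a necessary condition. Let $u=(e^{V_1},\dots,e^{V_m})$ solve a system satisfying \eqref{F1} and \eqref{F2}, and let $a,b$ be two points of space-time. If $j=i$ maximizes $V_j(a)-V_j(b)$, then $u(a)\le\lambda u(b)$ with equality in the $i$-th component, and hence $G(V_i)(a)\le G(V_i)(b)$. We will construct finitely many functions satisfying a strict form of this condition, and recover $F$ from the following lemma.

\begin{lemma}\label{lem-ext}
Let $\MM$ be a compact Riemannian manifold, $v\in C^\infty(\MM,\R^m)$, $W\in C^\infty(\MM)$ and $\eta>0$. Assume that
$$W(a)-W(b)\le\max_j\bigl(v_j(a)-v_j(b)\bigr)-\eta\dist(a,b)\qquad\text{for all }a,b\in\MM .$$
Then $W=\Psi\circ v$ for some $\Psi\in C^\infty(\R^m)$ with $\partial_j\Psi>0$ and $\sum_j\partial_j\Psi=1$.
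\end{lemma}

\begin{proof}
Let $\mathbf 1:=(1,\dots,1)$. Adding the inequalities for $(a,b)$ and $(b,a)$ gives $\osc_j(v_j(a)-v_j(b))\ge2\eta\dist(a,b)$. Hence $(a,s)\mapsto v(a)+s\mathbf 1$ embeds $\MM\times\R$ as a closed submanifold $\mathcal S$ of $\R^m$. Define $\psi$ on $\mathcal S$ by $\psi(v(a)+s\mathbf 1):=W(a)+s$. Let $\Sigma_\delta:=\{\pi\in\R^m:\pi_j\ge\delta,\ \sum\pi_j=1\}$ and let $N_\delta$ be its support function. For small $\delta>0$ we have $\psi(\xi)-\psi(\xi')\le N_\delta(\xi-\xi')$ on $\mathcal S$. All extensions of $\psi$ below are chosen to increase by $s$ under translation by $s\mathbf 1$, and all cut-off functions to be invariant under these translations.

The function $\Psi_0(\xi):=\min_a[W(a)+N_\delta(\xi-v(a))]$ extends $\psi$, and $\nabla\Psi_0\in\Sigma_\delta$ a.e. By the Hahn--Banach theorem, the differential of $\psi$ at any point of $\mathcal S$ extends to an element of $\Sigma_\delta$. So $\psi$ has smooth local extensions with gradients in $\Sigma_{\delta/2}$. They agree on $\mathcal S$, hence a partition of unity gives a smooth extension $\Psi_1$ with $\nabla\Psi_1\in\Sigma_{\delta/3}$ in a neighbourhood of $\mathcal S$. There $|\Psi_1-\Psi_0|\le C\dist(\cdot,\mathcal S)$.

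Take a logarithmic cut-off $\chi$, supported in this neighbourhood and equal to $1$ near $\mathcal S$, with $|\nabla\chi|\le\eps/\dist(\cdot,\mathcal S)$. Take a mollification $\Psi_2$ of $\Psi_0$ with $|\nabla\chi||\Psi_2-\Psi_0|\le\eps$. The gradient of $\Psi:=\chi\Psi_1+(1-\chi)\Psi_2$ is within $C\eps$ of $\Sigma_{\delta/3}$, and it suffices to take $\eps$ small.
\end{proof}

We next construct a modulus of continuity $\omega(h)$, $h=(x,\tau)\in\R^{n+1}$. For $T\in(0,1)$ and a symmetric matrix $H$ let
$$\PP_T(H):=T\tr H^+-T^{-1}\tr H^-$$
be the minimal Pucci operator. It is monotone and superadditive.

Fix $\eps\in(0,1/4)$ and $s_0>0$ such that
\begin{equation}\label{eps}
n\kappa(1-\eps)(1-3\eps)>1+\eps,\qquad\tanh(\kappa s)\ge(1-\eps)\kappa s\ \text{ on }[0,s_0].
\end{equation}
Choose $\beta_0\in C_c^\infty(0,s_0)$ with $0\le s\beta_0\le\eps/2$ and $\int\beta_0=\log8$. For $\beta_1>0$ put
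$$\beta(s):=\beta_0(s)+\frac{\beta_1s^3}{1+s^3},\qquad\Phi(0):=0,\qquad\Phi'(s):=\exp\Bigl(-\int_0^s\beta\Bigr).$$
Then $\Phi$ is increasing and strictly concave, $\Phi(s)=s+O(s^5)$, and
$$L:=\Phi(\infty)\in[1/(8\beta_1),\infty).$$
Set $T_0:=\tanh(\kappa s_0/16)$. For all small $\beta_1$,
\begin{equation}\label{Phi}
s\beta\le\eps\ \text{ on }[0,s_0],\qquad\Phi\ge\frac{s_0}{16},\quad\Phi'\le\frac18,\quad\beta\le\frac{T_0}8\ \text{ on }[s_0,\infty).
\end{equation}
In particular, $L$ can be taken as large as we wish. The number $E_0:=\sup_{s>0}\beta/\tanh(\kappa\Phi)$ is finite.

Choose $0<\nu<\min(1/8,T_0/2)$ with $\nu\le(1+\eps)\Phi(\nu)$, and set
$$\sigma(\tau):=\nu\int_0^{\tau^+}(1+s^4)^{-1/4}\,ds .$$
For $\tau>0$ we have $\tau\sigma'\le\min(\sigma,\nu\tau,\nu)$, hence also $\tau\sigma'\le(1+\eps)\Phi(\sigma)$.

Let $b$ be a smooth positive nonincreasing function on $[0,\infty)$ with $b=1$ on $[0,1]$, $-sb'\le\eps b$ and $b(\infty)=0$. Let $\ell(s):=\int_0^srb(r)\,dr$, and let $\psi$ be its Legendre transform, so that $\psi(\ell')=s\ell'-\ell$. Then
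\begin{equation}\label{ell}
(1-\eps)b\le\ell''\le b,\qquad\psi(\ell')\ge(1-\eps)\ell,\qquad\ell'^2\le2b\ell .
\end{equation}
Moreover, $\ell(s)\ge1/2\ge\nu/(1-\eps)$ if $s\ge1$, and in particular wherever $b<1$. By \eqref{ell} we can fix $s_1$ so large that $k:=\ell'(s_1)$ and $M:=\psi(k)$ satisfy
\begin{equation}\label{M}
M>(1+E_0)k^2+1 .
\end{equation}
Define the convex function
$$y(h):=\max_{\psi(|Y|)\le\xi\le M}(Y\cdot x-\xi\tau)=\begin{cases}\tau\ell(|x|/\tau)&\text{if }|x|<s_1\tau,\\ k|x|-M\tau&\text{otherwise},\end{cases}$$
and finally
$$S:=\sigma(\tau)+y(h),\qquad\omega:=\Phi(S),\qquad N:=\nu\tau^++y(h).$$
The function $N$ is the support function of the convex body
$$\BB:=\{(Y,-\xi):|Y|\le k,\ \psi(|Y|)-\nu\le\xi\le M\},$$
which contains $0$ in its interior. The function $S$ is subadditive, positive for $h\ne0$, and tends to infinity with $|h|$. Therefore $0<\omega<L$ for $h\ne0$, $\omega\to L$ at infinity, and
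\begin{equation}\label{om}
\omega=N+O(|h|^5),\qquad\omega(h+h')<\omega(h)+\omega(h')\quad\text{for }h,h'\ne0 .
\end{equation}

\begin{lemma}\label{lem-mod}
{\rm(i)} For all $s\ge0$,
$$\nu-\psi(\ell')+\ell'^2<n\kappa(1-\eps)b\,(\nu+\ell).$$
{\rm(ii)} Let $h\ne0$ and $T:=\tanh(\kappa\omega(h))$. There is a smooth function $\uo\le\omega$ near $h$ such that $\uo(h)=\omega(h)$, $d\uo(h)$ lies in the interior of $\BB$, and
\begin{equation}\label{sub}
\uo_\tau+|\nabla\uo|^2<\PP_T(D^2\uo)\qquad\text{at }h.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le\phi\le1$ we have
\begin{equation}\label{elem}
2b\phi-1+\eps\le(1+\eps)b\phi-(1-\eps)(1-b),\qquad(1-b)\nu\le(1-\eps)(1-b)\ell .
\end{equation}
By \eqref{ell} and \eqref{elem} with $\phi=1$, the left-hand side in (i) is at most $(1+\eps)b(\nu+\ell)$. Now (i) follows from \eqref{eps}.

To prove (ii) we take $\uo:=\Phi(\underline S)$, where $\underline S\le S$ is smooth, $\underline S(h)=S(h)$ and $d\underline S(h)\in\BB$. Since $0<\Phi'(S)<1$, the differential $d\uo(h)$ is then interior to $\BB$. After division by $\Phi'(S)$, inequality \eqref{sub} becomes
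\begin{equation}\label{sub2}
\underline S_\tau+\Phi'(S)|\nabla\underline S|^2<\PP_T\bigl(D^2\underline S-\beta(S)\nabla\underline S\otimes\nabla\underline S\bigr).
\end{equation}

First let $|x|\ge s_1\tau$. To obtain $\underline S$, replace $y$ by a supporting linear function with $|Y|=k$ and $\xi=M$, and replace $\sigma$ by $0$ if $\tau\le0$. The left-hand side of \eqref{sub2} is at most $1-M+k^2$ and the right-hand side is at least $-E_0k^2$. So \eqref{sub2} follows from \eqref{M}.

Now let $s:=|x|/\tau\in[0,s_1)$ and take $\underline S:=S$. Denote by $I_1$ and $I_2$ the left and right sides of \eqref{sub2}, multiplied by $\tau$. By \eqref{ell},
$$I_1\le\tau\sigma'+(2b\Phi'(S)-1+\eps)y,\qquad\tau D^2y\ge(1-\eps)b\,I,\qquad\tau|\nabla y|^2\le2by .$$
If $S\le s_0$, then \eqref{elem} and the concavity of $\Phi$ give
$$I_1\le b\tau\sigma'+(1+\eps)b\Phi'(S)y\le(1+\eps)b\bigl(\Phi(\sigma)+\Phi'(S)y\bigr)\le(1+\eps)b\Phi(S).$$
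On the other hand $\beta(S)y\le\eps$, so that $I_2\ge nT(1-3\eps)b$. Hence $I_1<I_2$ by \eqref{eps}.

If $S>s_0$, then \eqref{Phi} gives
$$I_1\le\nu\min(\tau,1)-\frac y2,\qquad I_2\ge\frac{T_0b}2-\frac{2\beta(S)y}{T_0}\ge\frac{T_0b}2-\frac y4 .$$
Again $I_1<I_2$, since $b=1$ for $s\le1$ and $y\ge\tau/2$ for $s\ge1$.
\end{proof}

For $V\in C_c^\infty(\R^{n+1})$, $z\in\R^{n+1}$, a unit vector $e$ and $r>0$ set
$$\DD V(z,e,r):=\frac{\delta_{re}V(z)}{\omega(re)},\qquad\DD V(z,e,0):=-\frac{\partial_eV(z)}{N(e)}.$$
By \eqref{om}, $\DD V$ is continuous up to $r=0$. We think of $(z,e,r)$ as the pair of points $z$, $z+re$.

\begin{lemma}\label{lem-prof}
For every unit vector $e$ and every $r\ge0$ there is $V\in C_c^\infty(\R^{n+1})$ such that $\osc V<L$, $\DD V\le1$, $\DD V(0,e,r)=1$, and $\DD G(V)<0$ wherever $\DD V=1$.
\end{lemma}

\begin{proof}
{\it Case $r>0$.} Let $h:=re$, take $\uo$ from Lemma~\ref{lem-mod}, and put
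$$H:=D^2\uo(h),\qquad\theta:=e^{2\kappa\omega(h)},\qquad A:=H-\theta|H|,\qquad A':=-H+\theta^{-1}|H| .$$
Then $T=(\theta-1)/(\theta+1)$. Diagonalizing $H$ one finds
$$Ax\cdot x-A'x'\cdot x'\le H(x'-x)\cdot(x'-x),\qquad\tr A-\theta^2\tr A'=(\theta^2-1)\PP_T(H).$$
For small $z=(x,t)$ define
\begin{align*}
V_0(z)&:=\tfrac12\omega(h)-d\uo(h)\cdot z+\tfrac12(A-\eta I)x\cdot x-\Lambda t^2,\\
V_0(h+z)&:=-\tfrac12\omega(h)-d\uo(h)\cdot z+\tfrac12(A'+\eta I)x\cdot x+\Lambda t^2 .
\end{align*}
The difference $G(V_0)(h)-G(V_0)(0)$ is a positive multiple of
$$(\theta^2-1)\bigl(\PP_T(H)-\uo_\tau-|\nabla\uo|^2\bigr)-n\eta(1+\theta^2).$$
By \eqref{sub} we can fix $\eta>0$ so small that it is positive. For large $\Lambda$, the function $V_0(z)-V_0(h+z')-\uo(h+z'-z)$ has a nondegenerate local maximum, equal to $0$, at $z=z'=0$. Also $-dV_0$ is interior to $\BB$ near $0$ and $h$. Hence, if $K$ is the union of two small closed balls centred at $0$ and $h$, then $\DD V_0<1$ for all pairs in $K$ except $(0,h)$.

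It remains to extend $V_0$. The functions
$$V^+(z):=\min_{\zeta\in K}\bigl[V_0(\zeta)+\omega(\zeta-z)\bigr],\qquad V^-(z):=\max_{\zeta\in K}\bigl[V_0(\zeta)-\omega(z-\zeta)\bigr]$$
agree with $V_0$ on $K$ and satisfy $V^\pm(z)-V^\pm(z')\le\omega(z'-z)$. By \eqref{om}, equality with $z\ne z'$ forces $z'\in K$ in the case of $V^+$, and $z\in K$ in the case of $V^-$. For $V_1:=(V^++V^-)/2$ equality therefore holds only for the pair $(0,h)$. At infinity $V_1$ tends to $(\min_KV_0+\max_KV_0)/2$. We subtract this constant, which only multiplies $G$ by a positive factor. Then $V_1$ does not vanish on $K$, attains its maximum and minimum, and so has oscillation less than $L$.

Let $V_2$ be the mollification, at scale $\delta$, of $(1-\delta)\,{\rm sign}(V_1)(|V_1|-\delta)^+$. Then $V_2\in C_c^\infty$ and $\DD V_2\le1-\delta$. As $\delta\to0$, $V_2\to V_1$ uniformly and in $C^1_{loc}({\rm int}\,K)$. Fix a cut-off $\chi\in C_c^\infty({\rm int}\,K)$ equal to $1$ near $0$ and $h$, and set $V:=V_2+\chi(V_1-V_2)$. For pairs outside $\supp\chi$ we have $\DD V=\DD V_2<1$. Near the pair $(0,h)$ we have $V=V_1$. On the remaining pairs $\DD V_1$ stays away from $1$, by compactness and $\osc V_1<L$, and $\DD V\to\DD V_1$ uniformly. So $V$ has the required properties for small $\delta$.

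\smallskip
{\it Case $r=0$.} Choose $q=(Y,-\xi)\in\partial\BB$ with $q\cdot e=N(e)$. We first find a smooth $V_0$ near $0$ and $c_0>0$ such that $V_0(0)=0$, $-dV_0(0)=q$ and
\begin{equation}\label{V0}
-dV_0(z)\in(1-c_0|z|^2)\BB,\qquad\partial_{e'}G(V_0)(0)>0\ \text{ if }e'\ne0,\ q\cdot e'=N(e').
\end{equation}

If $\xi>|Y|^2$, take $V_0:=-q\cdot z+\eta\bigl((q\cdot z)|z|^2+\Lambda(q\cdot z)^3\bigr)$. With $\phi:=|z|^2+3\Lambda(q\cdot z)^2$ we have
$$-dV_0=(1-\eta\phi)q-2\eta(q\cdot z)z,\qquad2|q\cdot z||z|\le\phi/\sqrt{3\Lambda}.$$
Fix $\Lambda$ so large that $-dV_0\in(1-\eta\phi/2)\BB$ near $0$. For unit vectors $e'$ as in \eqref{V0},
$$\partial_{e'}G(V_0)(0)=4\kappa N(e')(\xi-|Y|^2)+O(\eta),$$
which is positive for small $\eta>0$.

If $\xi\le|Y|^2$, then \eqref{M} shows that $q$ lies on the smooth curved part of $\partial\BB$. That is, $|Y|=\ell'(s)$ with $s<s_1$, and $\xi=\Psi(Y)-\nu$, where $\Psi(Y):=\psi(|Y|)$. Up to a positive factor, the only relevant direction is $e'=(\nabla\Psi(Y),1)$, and $N(e')=\nu+\ell(s)$. Let $V_0$ be the local smooth solution, given by the method of characteristics, of
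$$\partial_tV_0=\Psi(\nabla V_0)-\nu+\eta|z|^2,\qquad V_0(x,0)=-Y\cdot x-\tfrac12\Lambda|x|^2 .$$
The first condition in \eqref{V0} holds because of the term $\eta|z|^2$. Differentiating the equation we get, at the origin,
$$\partial_{e'}dV_0=0,\qquad\partial_{e'}\Delta V_0=\Lambda^2\Delta\Psi(Y)+2n\eta .$$
By \eqref{ell}, $\Delta\Psi(Y)\le n/((1-\eps)b)$. With $\Lambda:=2\kappa(1-\eps)b(\nu+\ell)$ it follows that
\begin{align*}
\partial_{e'}G(V_0)(0)&=4\kappa(\nu+\ell)(\xi-|Y|^2+n\Lambda)-\Lambda^2\Delta\Psi(Y)-2n\eta\\
&\ge4\kappa(\nu+\ell)\bigl(\xi-|Y|^2+n\kappa(1-\eps)b(\nu+\ell)\bigr)-2n\eta .
\end{align*}
By Lemma~\ref{lem-mod}(i) this is positive for small $\eta>0$.

Now fix a small $r_0>0$ and a cut-off $\chi\in C_c^\infty(B_{2r_0})$ with $\chi=1$ on $B_{r_0}$. Let $\Theta$ be smooth with $|\Theta|\le1$, $0\le\Theta'\le1$ and $\Theta(s)=s$ near $0$. Put $V:=\delta\chi\,\Theta(V_0/\delta)$. For small $\delta$,
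$$-dV(z)\in\bigl(1-\tfrac12c_0\min(|z|,r_0)^2\bigr)\BB\qquad\text{for all }z.$$
Integration along segments gives $\delta_hV\le(1-c_1|h|^2)N(h)$ for $|h|\le r_0$, where $c_1>0$ does not depend on $\delta$. By \eqref{om}, $\delta_hV<\omega(h)$ for $0<|h|\le r_1$, with $r_1$ independent of $\delta$. Since $|V|\le\delta$, the same is true for $|h|\ge r_1$ if $\delta$ is small. Thus $\DD V=1$ only at points $(0,e',0)$ with $e'$ as in \eqref{V0}, and there $\DD G(V)<0$.
\end{proof}

We now add a real variable $\rho$, on which $\HH$ and $G$ do not act. It will parametrize a family of solutions.

\begin{proposition}\label{prop-loc}
Given $C_*,L_*>0$ there is $L>0$ with the following property. For every $R\ge1$ there are a finite set $\mathcal V\subset C_c^\infty(\R^{n+2})$ and positive numbers $\eta$ and $\eta_V$, $V\in\mathcal V$, such that $\osc V\le L$ and, for all $h\in\R^{n+2}$ with $|h|\le R$,
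\begin{gather}
\omega_{\mathcal V}(h):=\max_{V\in\mathcal V}\delta_hV(0)\ge2\min(C_*|h|,L_*),\label{loc1}\\
\sup_z\delta_h\bigl(V+\eta_VG(V)\bigr)(z)\le\omega_{\mathcal V}(h)-\eta|h|\qquad\text{for all }V\in\mathcal V.\label{loc2}
\end{gather}
\end{proposition}

\begin{proof}
Take $\omega$ with $L>2L_*$. Lemma~\ref{lem-prof} remains true if $\omega$ and $N$ are composed with a dilation $(x,\tau)\mapsto(\mu x,\mu^2\tau)$, since such a change of variables multiplies $G$ by $\mu^2$. Taking $\mu$ large we may assume $\omega(h)\ge2\min(C_*|h|,L_*)$ for $h\in\R^{n+1}$.

Let $V$ be given by Lemma~\ref{lem-prof}. Since $\osc V<L$, the set $\{\DD V\ge1-\delta\}$ is compact for small $\delta$. Hence $\DD G(sV)$ is negative and bounded away from zero wherever $s\in[0,1]$ and $s\DD V$ is close to $1$. Elsewhere it is bounded. For small $\eta_V>0$ we thus have
\begin{equation}\label{adm}
\sup_{s\in[0,1]}\ \sup\DD\bigl(sV+\eta_VG(sV)\bigr)<1 .
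\end{equation}
This inequality and $\osc V<L$ persist if $V$ is multiplied by a number slightly larger than $1$. After this modification $\DD V(0,e,r)>1$, and the same holds for nearby $(e,r)$. By compactness we find finitely many functions $V$ which satisfy \eqref{adm} and $\max_V\delta_hV(0)\ge\omega(h)$ for $|h|\le2R$.

Let $\chi\in C_c^\infty(\R)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\mathcal V$ consist of the functions $\chi(\rho/\Lambda)V(x,t\pm\rho)$, where $\Lambda\ge R$. For $h=(x,\tau,\rho)$ with $|h|\le R$ we have
$$\omega_{\mathcal V}(h)\ge\hat\omega(h):=\max_\pm\omega(x,\tau\pm\rho)\ge2\min(C_*|h|,L_*).$$
By \eqref{adm}, the left-hand side of \eqref{loc2} is at most $(1-c)\hat\omega(h)+C|h|/\Lambda$, with $c,C>0$ independent of $\Lambda$. So \eqref{loc2} holds for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
For $Z=(x,t,\rho)$ and $\mu>0$ write
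$$\mu\star Z:=(\mu x,\mu^2t,\mu^2\rho),\qquad\|Z\|:=(|x|^4+t^2+\rho^2)^{1/4}.$$
Let $\MM$ be the compact manifold obtained from $\R^{n+2}\setminus\{0\}$ by identifying $Z$ with $2\star Z$, and fix a Riemannian metric on it. We represent points of $\MM$ by points with $1\le\|Z\|\le2$.

\smallskip
{\it Step 1: A background function.} For each $\gamma\in(0,n)$ there is a smooth function $\Gamma_\gamma$ on $\R^{n+2}\setminus\{0\}$ with
$$\Gamma_\gamma>0,\qquad\HH\Gamma_\gamma>0,\qquad\Gamma_\gamma(2\star Z)=2^{-\gamma}\Gamma_\gamma(Z).$$
Indeed, for each $\rho$ take the heat potential of $\|Z\|^{-\gamma-2}$ in the variables $(x,t)$. It converges because $0<\gamma<n$, it has the three stated properties, and it is continuous in $Z\ne0$ together with its derivatives in $x$ and $t$. Mollifying it by means of a partition of unity on $\MM$ preserves these properties.

Put $\Gamma:=\Gamma_{2/(p-1)}$. For $V\in C^\infty(\MM)$, the function
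$$\GG(V):=(\Gamma e^V)^{-p}\,\HH(\Gamma e^V)$$
also belongs to $C^\infty(\MM)$.

\smallskip
{\it Step 2: Functions for distant pairs.} Let $\lambda>0$ be a small parameter. All constants in this step are independent of $\lambda$. For $\zeta\in\MM$ introduce the chart $\iota_\zeta(h):=\zeta+(\lambda\|\zeta\|)\star h$, which does not depend on the representative of $\zeta$. Put
$$\phi(x,t,\rho):=\Gamma_{n/2}\bigl(x,t,\sqrt{\rho^2+\lambda^4}\bigr).$$
Fix a cut-off $\chi$, equal to $1$ near $0$, whose support is so small that $\zeta+\supp\chi$ embeds in $\MM$ for $1\le\|\zeta\|\le2$. For such $\zeta$ define $U^\zeta\in C^\infty(\MM)$ by
$$\Gamma e^{U^\zeta}=\Gamma+\theta\,(\chi\phi)(\cdot-\zeta)\ \text{ on }\zeta+\supp\chi,\qquad U^\zeta=0\ \text{ elsewhere}.$$
Here $\theta>0$ is fixed so small that the terms in $\theta\HH(\chi\phi)$ containing derivatives of $\chi$ are dominated by $\HH\Gamma/2$. Let $r_\zeta:=\lambda+\|\cdot-\zeta\|$ on $\zeta+\supp\chi$ and $r_\zeta:=1$ elsewhere. Then, up to positive constant factors from above and below,
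$$e^{U^\zeta}\asymp r_\zeta^{-n/2},\qquad\GG(U^\zeta)\asymp r_\zeta^{(p-1)n/2-2}.$$
The last exponent is positive. Hence there are $C_*\ge L_*>0$ such that, for all $\zeta,a,b$,
\begin{gather}
U^\zeta(a)-U^\zeta(b)\ge L_*\quad\Longrightarrow\quad\GG(U^\zeta)(a)\le\tfrac12\GG(U^\zeta)(b),\label{P1}\\
|U^\zeta(a)-U^\zeta(\iota_a(h))|\le C_*|h|\qquad\text{for }|h|\le1 .\label{P2}
\end{gather}
Estimate \eqref{P2} follows from $|\nabla\log\phi|\le C/\lambda$ and $|\partial_t\log\phi|+|\partial_\rho\log\phi|\le C/\lambda^2$.

Take $L$ from Proposition~\ref{prop-loc}. Since $U^a(a)-U^a(b)\ge\frac n2\log(r_a(b)/\lambda)-C$, we can fix $R\ge1$ such that, for all small $\lambda$,
\begin{equation}\label{P3}
U^a(a)-U^a(b)\ge L+L_*+2\qquad\text{if }b\notin\iota_a(B_R).
\end{equation}

\smallskip
{\it Step 3: Functions for close pairs.} Take $\mathcal V$ from Proposition~\ref{prop-loc}. For $V\in\mathcal V$ let $V^\zeta:=V\circ\iota_\zeta^{-1}$, extended by zero to $\MM$. If $V^\zeta$ does not vanish identically on $\iota_a(B_R)$, then $\zeta=\iota_a(h')$ with $h'$ bounded independently of $\lambda$. In that case $\iota_\zeta^{-1}\iota_a(h)=(1+O(\lambda))\star(h-h')$. With $\mu_a:=\lambda^2\|a\|^2\Gamma(a)^{p-1}$ we therefore have, in $C^1(B_R)$ and uniformly in $a$ and $\zeta$,
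$$V^\zeta\circ\iota_a=V(\cdot-h')+O(\lambda),\qquad\mu_a\,\GG(V^\zeta)\circ\iota_a=G(V)(\cdot-h')+O(\lambda).$$
By \eqref{loc2} we can now fix $\lambda$ so small that, in this case, for $b=\iota_a(h)$ with $|h|\le R$,
\begin{equation}\label{P4}
V^\zeta(a)-V^\zeta(b)+\eta_V\mu_a\bigl(\GG(V^\zeta)(a)-\GG(V^\zeta)(b)\bigr)\le\omega_{\mathcal V}(h)-\tfrac12\eta|h| .
\end{equation}

\smallskip
{\it Step 4: The two-point condition.} The family $\mathcal A$ of all functions $U^\zeta$ and $V^\zeta$ is compact in $C^\infty(\MM)$. Put $\omega_{\mathcal A}(a,b):=\max_{W\in\mathcal A}(W(a)-W(b))$. We claim that, for some $\eta_0>0$ and all $W\in\mathcal A$, $a\ne b$,
\begin{equation}\label{star}
\begin{aligned}
&W(a)-W(b)\ge\omega_{\mathcal A}(a,b)-\eta_0\dist(a,b)\\
&\qquad\Longrightarrow\quad\GG(W)(a)-\GG(W)(b)\le-\eta_0\dist(a,b).
\end{aligned}
\end{equation}
Assume the premise with $\eta_0$ small. If $b\notin\iota_a(B_R)$, then \eqref{P3} gives $W(a)-W(b)>L+L_*$. So $W$ is one of the $U^\zeta$, and the conclusion follows from \eqref{P1}, as these functions have $\GG(U^\zeta)$ bounded below by a positive constant.

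Let $b=\iota_a(h)$, $|h|\le R$. Then $\dist(a,b)\le C|h|$, and the functions $V^a$ show that $\omega_{\mathcal A}(a,b)\ge\omega_{\mathcal V}(h)$. By \eqref{loc1}, $W(a)-W(b)>\min(C_*|h|,L_*)$. If $W=U^\zeta$, then \eqref{P2} and $C_*\ge L_*$ force $W(a)-W(b)\ge L_*$, and \eqref{P1} applies again. If $W=V^\zeta$, the conclusion follows from \eqref{P4}. This proves \eqref{star}.

\smallskip
{\it Step 5: The system.} For $W\in\mathcal A$ and small $\vartheta>0$ set
$$\widetilde W:=W+\frac1p\log\bigl(1+\vartheta\GG(W)\bigr).$$
The function $\widetilde W-W$ has Lipschitz constant $O(\vartheta)$. Distinguishing whether or not the premise of \eqref{star} holds, we can fix $\vartheta$ and $\eta_1>0$ such that
$$\widetilde W(a)-\widetilde W(b)\le\omega_{\mathcal A}(a,b)-3\eta_1\dist(a,b)\qquad\text{for all }W\in\mathcal A,\ a,b\in\MM .$$
Choose $W_1,\dots,W_m\in\mathcal A$ such that each member of $\mathcal A$ differs from one of them by an $\eta_1$-Lipschitz function. Choose $\delta>0$ so small that $v_j:=\log(e^{W_j}+\delta\sum_le^{W_l})$ differs from $W_j$ by an $\eta_1$-Lipschitz function. Then Lemma~\ref{lem-ext} applies to each $\widetilde W_i$ and gives $\widetilde W_i=\Psi_i(v_1,\dots,v_m)$. Define
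$$A_i(u):=\exp\Psi_i\bigl(\log(u_1+\delta|u|_1),\dots,\log(u_m+\delta|u|_1)\bigr),\qquad F_i(u):=A_i(u)^p-u_i^p .$$
The functions $A_i$ have the properties stated in the theorem, and $F$ satisfies \eqref{F1} and \eqref{F2}. For $u_j:=\Gamma e^{W_j}$ we have $A_i(u)=\Gamma e^{\widetilde W_i}$, so that
$$F_i(u)=\vartheta\,\GG(W_i)u_i^p=\vartheta\,\HH u_i .$$
Hence $\vartheta^{-1/(p-1)}u(\cdot,\cdot,\rho)$ solves \eqref{sys} for each fixed $\rho$, and $u_i\asymp\|Z\|^{-2/(p-1)}$. Taking $\rho=1$ we obtain the required entire solution.

This solution tends to zero uniformly as $t\to-\infty$. If $F(\xi)\le0$ for some $\xi\in\CC\setminus\{0\}$, then $\xi_i\ge A_i(\xi)>0$ for all $i$, and the comparison principle would keep our solution below $\mu\xi$ for every $\mu>0$. So no such $\xi$ exists, and \eqref{F3} holds.

Finally, apply Brouwer's theorem to the map $u\mapsto(F(u)+2u)/|F(u)+2u|_1$ on the simplex $\{u\in\CC:|u|_1=1\}$. It yields $\xi$ with positive components and $F(\xi)=\mu\xi$, and $\mu>0$ by the preceding paragraph. A nontrivial solution of $u'=F(u)$ becomes positive at once. It then dominates a solution of the form $y(t)\xi$ with $y'=\mu y^p$, $y>0$, and so it blows up.
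\end{proof}

\end{document}
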